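\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\QCSP}{QCSP}
\DeclareMathOperator{\proj}{pr}
\newcommand{\useq}{\mathrel{\trianglelefteq}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\net}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of the $\Pi_2^P$ vs PSpace Dichotomy\\
for the Quantified Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\begin{abstract}
Zhuk proved that the Quantified Constraint Satisfaction Problem over any
language on a finite domain is PSpace-complete or belongs to $\Pi_2^P$.
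He showed more: outside the PSpace-hard case, polynomially many plays of the
universal player refute any false sentence.
We give a short self-contained proof of both statements, with the same
explicit bound. It consists of one hardness reduction and one Helly-type
theorem.
\end{abstract}

\section{Introduction}

Fix a finite set $A$ and a set $\Gamma$ of relations on $A$, called a
\emph{constraint language}. The \emph{Quantified Constraint Satisfaction
Problem} $\QCSP(\Gamma)$ asks whether a given sentence
\begin{equation}\label{EQInstance}
\exists y_0\forall x_1\exists y_1\dots\forall x_n\exists y_n\;\Psi
\qquad(n\ge 1)
\end{equation}
is true, where $\Psi$ is a conjunction of atoms over $\Gamma$. Dummy variables
bring any quantifier prefix to this shape. We allow $\Gamma$ to be infinite,
in which case the relations in an instance are given by lists of tuples.

\subsection{Complexity of the QCSP}

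For a finite language and no universal quantifiers, the problem is in P or
NP-complete \cite{Bulatov,ZhukCSP}. Universal quantifiers can make it
PSpace-complete \cite{BBCJK}, and Zhuk and Martin \cite{Monsters} found
languages for which it is complete for coNP, for DP, and for $\Theta_2^P$.
Zhuk \cite{Zhuk} then added $\Pi_2^P$ to this list and proved that nothing
occurs strictly between $\Pi_2^P$ and PSpace. The purpose of the present paper
is to simplify the proof of this gap.

\subsection{Reduction to CSP}

The sentence (\ref{EQInstance}) is a game in which the Universal Player (UP)
chooses the $x_i$ and the Existential Player (EP) chooses the $y_i$. Let
$U\subseteq A^n$. The EP \emph{wins on $U$} if there is a map $f$ from the
prefixes of the words of $U$ to $A$ such that, for every $a_1\dots a_n\in U$,
the values $x_i=a_i$ and $y_i=f(a_1\dots a_i)$ satisfy $\Psi$. Equivalently,
(\ref{EQInstance}) is true after $\Psi$ is replaced by
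$(x_1,\dots,x_n)\in U\rightarrow\Psi$. Otherwise the UP \emph{wins on $U$}.

Finding $f$ is an ordinary constraint satisfaction problem with at most
$(n+1)|U|$ variables. For $U=A^n$ it is equivalent to (\ref{EQInstance}), but
exponentially large. The idea of shrinking $U$ was developed by Chen
\cite{Chen}, who used sets independent of the instance. In \cite{Zhuk} the set
may depend on the instance.

\section{Main Results}

\subsection{$\Pi_2^P$ vs PSpace Dichotomy}

We prove the following two theorems of \cite{Zhuk}.

\begin{thm}\label{THMSmallSet}
Suppose $\Gamma$ is a constraint language on a finite set $A$ and
$\QCSP(\Gamma)$ is not PSpace-hard. Then in every No-instance
(\ref{EQInstance}) the UP wins on a set $U\subseteq A^n$ with
$$|U|\le |A|^2\cdot(n\cdot|A|)^{2^{2|A|^{|A|+1}}}.$$
\end{thm}

\begin{thm}\label{THMDichotomy}
For every constraint language $\Gamma$ on a finite set, $\QCSP(\Gamma)$ is
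PSpace-complete or belongs to $\Pi_2^P$.
\end{thm}

The only outside result we use is the PSpace-completeness of quantified
Boolean formulas \cite{SM}. We do not revisit the other results of
\cite{Zhuk}, namely the $\Pi_2^P$-complete example and the explicit
descriptions of the hard languages.

\subsection{Idea of the proof}

The UP is weakest when he must repeat one value until the end of the game.
This restriction relaxes a constraint $S$ to a larger constraint $W$, and $S$
is what Zhuk calls a \emph{universal subset} of $W$. We call $\Gamma$
\emph{tame} if, roughly, passing from a digraph to a universal subset never
disconnects two loops. A language that is not tame is PSpace-hard.

For a tame language we take a \emph{minimal} subtree of the game tree on which
the constraints cannot be satisfied. By minimality, relaxing the constraint at
any one leaf makes them satisfiable. A Helly-type theorem shows that this is
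possible only if there are polynomially many leaves.

Three things make the proof short.
\begin{enumerate}
\item In a minimal subtree the relaxed instance has solutions, and we work
inside its solution set. Only the leaves are relaxed, and only once. This
removes the universal reductions, the transformations of tree-coverings, and
the zig-zags of \cite{Zhuk}.
\item We pass at the start to a core of a power of $A$, where all elements are
available as constants. Then the upper bound needs no external parameters.
\item With constants, every structural fact we need follows quickly from
tameness. So one hardness condition replaces the five kinds of mighty tuples
of \cite{Zhuk} and the reductions between them.
\end{enumerate}

\subsection{Earlier work}

From \cite{Zhuk} we take universal subsets, the use of $|A|$ leading universal
variables in place of constants, the relations $\cS_m$ and $\cW_m$, and the
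pigeonhole argument along a path in Lemma \ref{LEMReductionExists}.
Section \ref{SECHardness} reworks Zhuk's reduction. The two gates and the
gadget for an existential quantifier are his, and our nested formula is a
uniform version of his iteration of the reduction.
Lemma \ref{LEMConstants} adapts the standard way of adding constants to a core
\cite{BJK}.

Section \ref{SECSolution} is modelled on the theory of J\'onsson absorption,
with tameness in place of J\'onsson terms. The closest relative of our
Helly-type theorem is the bound of Barto and Bul\'{\i}n \cite{BB} on the arity
of essential relations, which builds on \cite{Barto,ZhukNU}.
Lemma \ref{LEMWalk} follows the argument for preorders in \cite{Barto} and
\cite{KKMM}. Lemma \ref{LEMLoop} is the loop lemma of \cite{BB}; see also
\cite[Theorem 3.7.13]{Brady}. Lemma \ref{LEMMinimal} uses the strong component
argument of Barto and Kozik \cite{BK}, and together with the final gluing step
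it is an analogue of \cite[Theorem 7.1]{Kozik}. All these statements are
proved here in the form we need.

\subsection{Structure of the paper}

Section \ref{SECMainProof} defines tameness, states the hardness theorem and
the Helly-type theorem, and derives Theorems \ref{THMSmallSet} and
\ref{THMDichotomy} from them. The Helly-type theorem is proved in
Section \ref{SECSolution} and the hardness theorem in
Section \ref{SECHardness}. These two sections are independent of each other.

\section{Proof of the main result}\label{SECMainProof}

\subsection{Necessary definitions and notations}

Write $[m]=\{1,\dots,m\}$, let $A=[k]$, and put $\kappa=(1,\dots,k)\in A^k$.
We assume that $k\ge2$ and that $\QCSP(\Gamma)$ has a No-instance, since
otherwise both theorems are trivial.

A \emph{formula} is built from atoms and equalities using $\wedge$, $\exists$,
and $\forall$. It is a \emph{pp-formula} if it does not use $\forall$. A
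relation on $A$ is \emph{q-definable} if a formula over $\Gamma$ defines it.

A sentence over a fixed finite set of q-definable relations can be turned into
an equivalent instance of $\QCSP(\Gamma)$ in polynomial time. To do this,
substitute the definitions, pass to prenex form, and remove each equality
$u=v$, where $v$ is quantified after $u$. If $v$ is existential, replace it by
$u$. If $v$ is universal, the sentence is false, and we output a fixed
No-instance.

We treat binary relations as digraphs, and call a vertex $b$ a \emph{loop} of
$S$ if $(b,b)\in S$. We write $S_1+S_2$ for composition, $j\cdot S$ for the
$j$-fold composition of $S$, and $S^{-1}$ for the converse. For a set $B$ of
vertices, $B+S$ is the set of out-neighbours of $B$, and $S+B$ is the set of
its in-neighbours. The projection of a relation $\Sigma$ onto a coordinate $y$
is $\proj_y\Sigma$.

\subsection{Adding constants}

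Let $P$ be the set of all functions $A^k\to A$, and let $\pi_a\in P$ be the
projection $\pi_a(z)=z_a$. Relations on $A$ are applied to elements of $P$
pointwise: $R(f_1,\dots,f_m)$ means that $R(f_1(z),\dots,f_m(z))$ for all
$z\in A^k$. An \emph{endomorphism} is a map $P\to P$ that fixes
$\pi_1,\dots,\pi_k$ and preserves all q-definable relations.

Choose an endomorphism $e$ whose image $K$ has the least possible size.
Replacing $e$ by a power, we may assume that $e$ is the identity on $K$. Note
that $\pi_1,\dots,\pi_k\in K$. We often use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let the free variables of a pp-formula over q-definable
relations take values in $K$. If the formula has witnesses in $A$ at every
$z\in A^k$, then it has witnesses in $K$.
\end{itemize}
Indeed, the witnesses for different $z$ form elements of $P$, and we apply $e$
to them.

The elements of $K$ may be used as constants in reductions.

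\begin{lem}\label{LEMConstants}
Fix a finite set of q-definable relations. Given a formula $\varphi$ over this
set and a tuple $\bar p$ of elements of $K$, one can build in polynomial time
an instance of $\QCSP(\Gamma)$ that is true if and only if $\varphi(\bar p(z))$
holds for all $z\in A^k$.
\end{lem}

\begin{proof}
Let $\Delta\subseteq A^P$ be the intersection of all q-definable relations
with coordinates indexed by $P$ that hold on the tuple $(f)_{f\in P}$. It is a
fixed q-definable relation. If $\Delta$ holds on $(g(f))_{f\in P}$ for a map
$g\colon P\to P$, then $g$ preserves every q-definable $R$, because
$R(f_1,\dots,f_m)$ implies
$\Delta\subseteq\{x\in A^P\mid R(x_{f_1},\dots,x_{f_m})\}$.

Let $\bar p=(p_1,\dots,p_l)$. Take a variable $x_f$ for each $f\in P$, and
consider the sentence
$$\forall x_{\pi_1}\dots\forall x_{\pi_k}\;
\exists (x_f)_{f\in P\setminus\{\pi_1,\dots,\pi_k\}}\;
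\bigl(\Delta(x)\wedge\varphi(x_{p_1},\dots,x_{p_l})\bigr).$$
If $\varphi(\bar p)$ holds, the EP answers a play $z$ with $x_f=f(z)$.
Conversely, suppose that she has an answer $x^z$ to every $z$. Then
$g(f)(z)=x^z_f$ defines an endomorphism $g$ such that $\varphi(g(\bar p))$
holds. The image $eg(K)$ of $ege$ is contained in $K$ and cannot be smaller, so
$eg$ permutes $K$. Hence $(eg)^j$ is the identity on $K$ for some $j\ge1$. The
endomorphism $(eg)^{j-1}e$ sends $g(\bar p)$ to $\bar p$, so $\varphi(\bar p)$
holds.
\end{proof}

\subsection{Universal subsets}

For $Q\subseteq A^{k+m}$ and $\alpha\in A^k$ put
$Q^\alpha=\{u\in A^m\mid(\alpha,u)\in Q\}$. We say that $S\subseteq A^m$ is a
\emph{universal subset} of $W\subseteq A^m$, and write $S\useq W$, if there is
a q-definable $Q$ such that
$$S=Q^\kappa\subseteq Q^\alpha\subseteq Q^{(a,\dots,a)}=W
\qquad\text{for all }\alpha\in A^k,\ a\in A.$$
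In this case $S=\forall\alpha\,Q^\alpha$ and $W=\forall x\,Q^{(x,\dots,x)}$ are
q-definable.

For $R\subseteq A^{m+l}$ and $\bar p\in K^l$ put
$R[\bar p]=\{u\in K^m\mid R(u,\bar p)\}$. A relation on $K$ is
\emph{definable} if it equals $R[\bar p]$ for a q-definable $R$. We extend
$\useq$ to relations on $K$ by writing $S[\bar p]\useq W[\bar p]$ whenever
$S\useq W$ on $A$. Equality and all singletons of $K$ are definable, and
$R\useq R$ for every definable $R$.

\begin{lem}\label{LEMpp}
Suppose $S_j\useq W_j$, $j\in[t]$, are relations on $K$, and one pp-formula,
evaluated in $K$, defines $S$ from $S_1,\dots,S_t$ and $W$ from
$W_1,\dots,W_t$. Then $S\useq W$. In particular, pp-formulas over definable
relations give definable relations.
\end{lem}

\begin{proof}
Let $Q_j$ and $\bar p_j$ witness $S_j\useq W_j$. Put $Q_j^\alpha$ in place of
the $j$-th relation, with a common $\alpha$ and with new free variables
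standing for $\bar p=(\bar p_1,\dots,\bar p_t)$. This defines a q-definable
relation $Q$ on $A$. Since pp-formulas are monotone,
$Q^\kappa\subseteq Q^\alpha\subseteq Q^{(a,\dots,a)}$, and the last relation
does not depend on $a$. By $(\dagger)$ we have $S=Q^\kappa[\bar p]$ and
$W=Q^{(a,\dots,a)}[\bar p]$.
\end{proof}

Put $L=(2^k-1)^{2k^k}$.

\begin{lem}\label{LEMUnary}
There are at most $L$ ordered pairs of nonempty definable subsets of $K$. If a
family of definable subsets of $K$ has empty intersection, then so does a
subfamily of at most $k$ sets.
\end{lem}

\begin{proof}
A definable subset $B=R[\bar p]$ equals $K\cap\prod_{z\in A^k}B_z$, where
$B_z=\{a\in A\mid R(a,\bar p(z))\}$. This gives the first claim. If the family
has empty intersection, then by $(\dagger)$ the sets $B_z$ have empty
intersection for some $z$. For each $a\in A$ keep one $B$ with $a\notin B_z$.
\end{proof}

\subsection{Tame languages}

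We call $\Gamma$ \emph{tame} if the following holds for every $m$ and all
digraphs $S\useq W$ on $K^m$:
\begin{quote}
if $b$ and $c$ are loops of $S$ and $(b,c)\in W$, then $b$ and $c$ are joined
by a path in $S\cup S^{-1}$.
\end{quote}
The next two theorems are proved in Sections \ref{SECHardness} and
\ref{SECSolution}, respectively.

\begin{thm}\label{THMHardness}
If $\Gamma$ is not tame, then $\QCSP(\Gamma)$ is PSpace-hard.
\end{thm}

\begin{thm}\label{THMHelly}
Suppose $\Gamma$ is tame, $V$ is a finite set of variables,
$\Sigma_1,\dots,\Sigma_M\useq\Sigma\subseteq K^V$, and
$X_1,\dots,X_M\subseteq V$ are sets of size at most $r$. Suppose that any
$(rk+1)^L$ or fewer of the sets $\Sigma_i$ have a common element. Then there
are $\sigma_i\in\Sigma_i$, $i\in[M]$, such that $\sigma_i(y)=\sigma_j(y)$
whenever $y\in X_i\cap X_j$.
\end{thm}

\subsection{Induced CSP instances}

Fix an instance (\ref{EQInstance}), and let $R(y_0,\dots,y_n,x_1,\dots,x_n)$ be
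the relation defined by $\Psi$. Put $\cS_n=\cW_n=R$. For $m<n$ define relations
in the variables $y_0,\dots,y_m,x_1,\dots,x_m$ by
\begin{align*}
\cW_m&=\forall x\,\exists y_{m+1}\dots\exists y_n\;
R(y_0,\dots,y_n,x_1,\dots,x_m,x,\dots,x),\\
\cS_m&=\forall x_{m+1}\exists y_{m+1}\;\cW_{m+1}.
\end{align*}
Thus $\cW_m$ says that the EP wins if the remaining moves of the UP are
$x,\dots,x$, and $\cS_m$ says that she wins if they are $x,x',\dots,x'$.

\begin{lem}\label{LEMSW}
$\cS_m\useq\cW_m$ for all $m$.
\end{lem}

\begin{proof}
For $m=n$ this is trivial. For $m<n$ take
$$Q^\alpha=\cW_m\wedge\bigwedge_{i\in[k]}\exists y_{m+1}
\bigwedge_{j\in[k]}\exists y_{m+2}\dots\exists y_n\;
R(y_0,\dots,y_n,x_1,\dots,x_m,\alpha_i,\alpha_j,\dots,\alpha_j).$$
The part after $\cW_m$ always follows from $\cS_m$. It equals $\cS_m$ for
$\alpha=\kappa$, and it follows from $\cW_m$ for constant $\alpha$. As
$\cS_m\subseteq\cW_m$, the relation $Q$ is the required witness.
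\end{proof}

For each word $v=a_1\dots a_m$ over $A$ with $0\le m\le n$, introduce a variable
$y_v$ ranging over $K$ and the constraint
$$\cS_v=\cS_m(y_\varepsilon,y_{a_1},y_{a_1a_2},\dots,y_v,\;
\pi_{a_1},\dots,\pi_{a_m}),$$
where $\varepsilon$ is the empty word. Define $\cW_v$ in the same way from
$\cW_m$. For a prefix-closed set $T$ of such words let
$\cI_T=\bigwedge_{v\in T}\cS_v$. A \emph{leaf} of $T$ is a word of $T$ that is
not a proper prefix of another one.

\subsection{Proof of Theorems \ref{THMSmallSet} and \ref{THMDichotomy}}

\begin{proof}[Proof of Theorem \ref{THMSmallSet}]
By Theorem \ref{THMHardness}, $\Gamma$ is tame. If $T$ consists of all words of
length at most $n$, then $\cI_T$ has no solution, because a solution evaluated
at $z=\kappa$ would be a winning strategy for the EP. Choose a minimal
prefix-closed $T$ such that $\cI_T$ has no solution, and let $v_1,\dots,v_M$ be
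its leaves. Put $h=((n+1)k+1)^L$.

\textbf{The tree has at most $h$ leaves.} Assume $M>h$, so that
$\varepsilon$ is not a leaf. Let $\Sigma$ be the solution set of the instance
obtained from $\cI_T$ by replacing $\cS_{v_i}$ with $\cW_{v_i}$ for all $i$.
Let $\Sigma_i$ consist of the elements of $\Sigma$ that satisfy $\cS_{v_i}$.
Then $\Sigma_i\useq\Sigma$ by Lemmas \ref{LEMpp} and \ref{LEMSW}.

For each $i$ the instance $\cI_{T\setminus\{v_i\}}$ has a solution. This
solution satisfies $\cS_u$ for the parent $u$ of $v_i$. By the definition of
$\cS_m$ and by $(\dagger)$, we can choose a value of $y_{v_i}$ so that
$\cW_{v_i}$ holds. The resulting assignment lies in $\Sigma_j$ for all
$j\ne i$. Hence any $h$ of the sets $\Sigma_j$ have a common element.

Apply Theorem \ref{THMHelly} with $r=n+1$ and
$X_i=\{y_v\mid v\text{ is a prefix of }v_i\}$. The restrictions of the
$\sigma_i$ to the sets $X_i$ merge into one assignment. Every $v\in T$ is a
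prefix of some $v_i$, and then $\cS_v$ has its variables in $X_i$ and is
satisfied by $\sigma_i$. So $\cI_T$ has a solution, a contradiction. Therefore
$M\le h$ and $|T|\le(n+1)h$.

\textbf{The winning set.} By $(\dagger)$ there is $z\in A^k$ such that $\cI_T$,
with each $\pi_a$ replaced by $z_a$, has no solution in $A$. For
$v=a_1\dots a_m$ write $z_v=z_{a_1}\dots z_{a_m}$. Let $U$ consist of the first
$n$ letters of the sequences $z_v\,x\,x'x'x'\dots$, where $v\in T$ and
$x,x'\in A$. If the EP won on $U$ with a map $f$, then $y_v=f(z_v)$ would be
such a solution. So the UP wins on $U$.

Finally, $n+1\le nk$ and $(n+1)k+1\le(nk)^3$, whence
$$|U|\le k^2(n+1)h\le k^2(nk)^{4L}.$$
Since $L/2^{2k^{k+1}}=(1-2^{-k})^{2k^k}\le\exp(-2)<1/4$, this is within the
stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMDichotomy}]
The problem is always in PSpace. Suppose it is not PSpace-hard. By
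Theorem \ref{THMSmallSet}, an instance is true if and only if for every $U$
within the polynomial bound there exists a map $f$ with which the EP wins on
$U$. The map has polynomial size and is checked in polynomial time, so this is
a $\Pi_2^P$ condition.
\end{proof}

\section{Finding a solution}\label{SECSolution}

In this section $\Gamma$ is tame, and we prove Theorem \ref{THMHelly}. All
claims that a relation is definable, or is a universal subset of another one,
are instances of Lemma \ref{LEMpp}.

\subsection{Auxiliary statements}

A finite digraph $S$ has a unique idempotent multiple $N\cdot S$, $N\ge1$,
which we denote by $S^\omega$. It is transitive, and its loops are the vertices
on cycles of $S$. One $N$ can serve for two digraphs, so $S\useq W$ implies
$S^\omega\useq W^\omega$. Walking backwards in $S^\omega$ until a vertex
repeats, we see the following.
\begin{itemize}
\item[$(*)$] If every vertex of $B$ has an in-neighbour in $B$, then for every
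$a\in B$ there is a loop $b\in B$ of $S^\omega$ with $(b,a)\in S^\omega$. The
dual statement holds for out-neighbours.
\end{itemize}

First we show that tameness also gives directed paths.

\begin{lem}\label{LEMWalk}
Suppose $S\useq W$ are digraphs on $K^m$, $b$ and $c$ are loops of $S^\omega$,
and $(b,c)\in W^\omega$. Then $(b,c)\in S^\omega$.
\end{lem}

\begin{proof}
Replace $S$ and $W$ by the restrictions of $S^\omega$ and $W^\omega$ to the set
of loops of $S^\omega$. Now $S\useq W$ are preorders on one set. Tameness,
applied to the equivalence relations $S\cap S^{-1}\useq W\cap W^{-1}$, shows
that they coincide.

Let $d$ be an $S$-maximal element of $\{x\mid(b,x)\in S,\ (x,c)\in W\}$, a set
that contains $b$. Let $X$ be the class of $d$ in $S\cap S^{-1}$, and put
$$I=\{x\mid(d,x)\in W,\ (x,c)\in W\}.$$
This set is definable and contains $d$ and $c$. Take $x\in X$ and $x'\in I$. If
$(x,x')\in S$, then $x'\in X$ by the maximality of $d$. If $(x',x)\in S$, then
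$(x',d)\in W\cap W^{-1}=S\cap S^{-1}$, and again $x'\in X$. So no path of
$S\cup S^{-1}$ inside $I$ leaves $X$. By tameness for
$S\cap I^2\useq W\cap I^2$, such a path joins $d$ to $c$. Hence $c\in X$ and
$(b,c)\in S$.
\end{proof}

\begin{cor}\label{CORPump}
Suppose $S\useq W$ are digraphs on $K$, $B+S=B$, $S+C=C$, and
$W\cap(B\times C)\ne\varnothing$. Then $B\cap C\ne\varnothing$.
\end{cor}

\begin{proof}
Take an edge of $W$ from $B$ to $C$ and prolong it backwards along $S$ inside
$B$. This gives $b\in B$ and $c\in C$ with $(b,c)\in W^\omega$. By $(*)$ there
are loops $b'\in B$ and $c'\in C$ of $S^\omega$ with
$(b',b),(c,c')\in S^\omega$. Then $(b',c')\in W^\omega$, so
$(b',c')\in S^\omega$ by Lemma \ref{LEMWalk}. Hence $c'\in B$.
\end{proof}

\begin{lem}\label{LEMLoop}
Suppose $S\useq W$ are digraphs on $K$, $D\subseteq K$ is definable, all
elements of $D$ are loops of $W$, and $S$ has a cycle inside $D$. Then $S$ has
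a loop.
\end{lem}

\begin{proof}
We use induction on $|D|$. Restrict $S$ and $W$ to $D$, and take a vertex $b$
on a cycle of $S$. Consider the definable sets $D_0=\{b\}$ and
$D_{j+1}=D_j+S$. Since $W$ is reflexive, $(b,c)\in W^\omega$ for every vertex
$c$ of the cycle. By Lemma \ref{LEMWalk}, the set $\{b\}+S^\omega$ contains the
whole cycle.

So there is a least $j$ such that $D_j$ contains a cycle of $S$. If $j=0$, then
$b$ is a loop. If $j>0$, then $D_j\neq D$. Indeed, otherwise every vertex of
the nonempty set $D_{j-1}$ would have an in-neighbour in $D_{j-1}$, and this
set would contain a cycle. Apply the inductive assumption to $D_j$.
\end{proof}

\subsection{Finding a 1-consistent reduction}

From now on we assume the hypotheses of Theorem \ref{THMHelly}. A
\emph{1-consistent reduction} is a tuple of nonempty sets
$\Lambda_i\subseteq\Sigma_i$, $i\in[M]$, such that $\Lambda_i\useq\Sigma$ for
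all $i$, and $\proj_y\Lambda_i=\proj_y\Lambda_j$ whenever $y\in X_i\cap X_j$.

\begin{lem}\label{LEMReductionExists}
A 1-consistent reduction exists.
\end{lem}

\begin{proof}
Consider finite trees whose nodes are labelled by elements of $[M]$, and in
which each edge between nodes labelled $i$ and $j$ is labelled by a variable
$y\in X_i\cap X_j$. For a set $F$ of nodes, an \emph{$F$-realization} assigns
an element of $\Sigma$ to each node so that
\begin{itemize}
\item the elements at the ends of an edge labelled $y$ agree on $y$;
\item a node of $F$ labelled $i$ receives an element of $\Sigma_i$.
\end{itemize}
It is \emph{full} if $F$ contains all nodes.

We claim that every tree has a full realization. Otherwise, take a tree and a
minimal set $F$ for which it has no $F$-realization. Then $|F|>(rk+1)^L$, since
a common element of the relevant sets $\Sigma_i$ could be assigned to all
nodes. By minimality, every part of the tree that misses a node of $F$ has an
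$F$-realization.

Deleting an edge labelled $y$ leaves two \emph{branches}. The \emph{value set}
of a branch is the set of values taken by $y$ at its endpoint of that edge, over
all $F$-realizations of the branch. It is a definable subset of $K$. The two
value sets of an edge are disjoint.

\textbf{At most $rk$ branches hanging from a node meet $F$.} Suppose that $t$
of them are attached by edges labelled $y$, and let $B_1,\dots,B_t$ be their
value sets. Let $B_0$ be the set of values of $y$ at this node over all
$F$-realizations of the tree without these $t$ branches. Then
$B_0\cap\dots\cap B_t=\varnothing$, but omitting any $B_j$ with $j\ge1$ makes
the intersection nonempty. By Lemma \ref{LEMUnary}, $t\le k$. There are at most
$r$ choices of $y$.

\textbf{Two edges have the same value sets.} Choose a root, and let $w(x)$
count the nodes of $F$ in the subtree of $x$, including $x$. Descend from the
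root, always moving to a child $x'$ with the largest $w(x')$, as long as this
number is positive. Along the way $w$ goes from $|F|$ to $1$, and
$w(x)\le1+rk\,w(x')\le(rk+1)w(x')$ at each step. So $w$ strictly decreases
across more than $L$ edges. For each of these edges both branches meet $F$, so
both value sets are nonempty. By Lemma \ref{LEMUnary}, two of them have the
same upper value set $B$ and the same lower value set $C$.

The part of the tree between these two edges contains a node of $F$. Given a
realization of this part, record the values of the labels of the upper and the
lower edge at their endpoints in this part. Let $S$ be the set of pairs
recorded from $F$-realizations, and $W$ the set of pairs recorded from
$\varnothing$-realizations. Then $S\useq W$, $B+S=B$, and $S+C=C$. Remove from
$F$ a node of the middle part. The whole tree then has a realization, and it
gives a pair in $W\cap(B\times C)$. Since $B\cap C=\varnothing$, this
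contradicts Corollary \ref{CORPump}. The claim is proved.

\textbf{The reduction.} For a tree with a root labelled $i$, consider the set
of elements that the root receives in full realizations. It is a nonempty
subset of $\Sigma_i$. It is a universal subset of $\Sigma$, because
$\varnothing$-realizations can give the root any element of $\Sigma$.
Identifying the roots of two trees intersects their sets, so there is a
smallest such set $\Lambda_i$. For $y\in X_i\cap X_j$, join the roots of trees
for $\Lambda_i$ and $\Lambda_j$ by an edge labelled $y$. This cannot shrink
either set, so $\proj_y\Lambda_i=\proj_y\Lambda_j$.
\end{proof}

\subsection{Finding a smaller reduction}

\begin{lem}\label{LEMMinimal}
Suppose $(\Lambda_1,\dots,\Lambda_M)$ is an inclusion-minimal 1-consistent
reduction, $\varnothing\ne B\subseteq\Lambda_i$, and $B\useq\Sigma$. Then
$B=\Lambda_i$.
\end{lem}

\begin{proof}
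Assume that there are pairs $(i,B)$ with $\varnothing\ne B\subsetneq\Lambda_i$
and $B\useq\Sigma$. For such a pair and $y\in X_i\cap X_j$, the set
$$B_{y,j}=\{\sigma\in\Lambda_j\mid\sigma(y)\in\proj_yB\}$$
is a nonempty universal subset of $\Sigma$. If $B_{y,j}\ne\Lambda_j$, draw an
arc labelled $y$ from $(i,B)$ to $(j,B_{y,j})$. Let $\mathcal C$ be a strongly
connected component of this digraph that no arc leaves.

We show that $(i,B),(i,B')\in\mathcal C$ implies $B=B'$. If not, take a closed
walk from $(i,B)$ through $(i,B')$. Let $i_0,\dots,i_l$ be the first
coordinates of its vertices, so $i_0=i_l=i$, and let $y_1,\dots,y_l$ be the
labels of its arcs. Define
$$S=\{(\sigma_0,\sigma_l)\mid
\sigma_0\in\Lambda_{i_0},\dots,\sigma_l\in\Lambda_{i_l},\
\sigma_{t-1}(y_t)=\sigma_t(y_t)\text{ for all }t\in[l]\},$$
and define $W$ in the same way with $\Sigma$ in place of every $\Lambda_{i_t}$.
Then $S\useq W$ and $B+S=B$. By 1-consistency, every element of $\Lambda_i$ has
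an in-neighbour and an out-neighbour in $S$. The relation $W$ is the
composition of the equivalence relations ``agree on $y_t$'' on $\Sigma$, so
$W^\omega$ is the equivalence relation they generate.

Take $\sigma'\in B'$. Following the walk back to $(i,B)$, we find $\sigma\in B$
that is $W^\omega$-equivalent to $\sigma'$. By $(*)$ there are loops $b,c$ of
$S^\omega$ with $(\sigma,b),(c,\sigma')\in S^\omega$. They are
$W^\omega$-equivalent, so $(b,c)\in S^\omega$ by Lemma \ref{LEMWalk}. Hence
$(\sigma,\sigma')\in S^\omega$ and $\sigma'\in B$. Thus $B'\subseteq B$, and
$B=B'$ by symmetry.

Put $\Lambda_i'=B$ if $(i,B)\in\mathcal C$, and $\Lambda_i'=\Lambda_i$ if $i$
does not occur in $\mathcal C$. We check that
$\proj_y\Lambda_j'\subseteq\proj_y\Lambda_i'$ for $y\in X_i\cap X_j$. This is
clear if $\Lambda_i'=\Lambda_i$. If $(i,B)\in\mathcal C$, then
$B_{y,j}=\Lambda_j$ or $(j,B_{y,j})\in\mathcal C$. In both cases
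$\Lambda_j'\subseteq B_{y,j}$, as needed. So $(\Lambda_1',\dots,\Lambda_M')$ is
a smaller 1-consistent reduction, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{THMHelly}}

Take an inclusion-minimal 1-consistent reduction. Starting with
$\Lambda_1\times\dots\times\Lambda_M$, we impose the equations
$\sigma_i(y)=\sigma_j(y)$, where $y\in X_i\cap X_j$, one at a time, and show
that solutions never disappear.

Let $Y\ne\varnothing$ be the set of tuples $(\sigma_1,\dots,\sigma_M)$ in this
product that satisfy the equations imposed so far. Let $Y'$ be the solution set
of the same equations in $\Sigma^M$. Then $Y\useq Y'$, and $Y'$ contains
$(\sigma,\dots,\sigma)$ for every $\sigma\in\Sigma$. So, for each $i$, the
projection of $Y$ onto $\sigma_i$ is a nonempty universal subset of $\Sigma$.
By Lemma \ref{LEMMinimal} it equals $\Lambda_i$.

Let $\sigma_i(y)=\sigma_j(y)$ be the next equation, and put
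$D=\proj_y\Lambda_i=\proj_y\Lambda_j$. Let $S\useq W$ be the sets of pairs
$(\sigma_i(y),\sigma_j(y))$ that come from $Y$ and from $Y'$. Both projections
of $S$ equal $D$, so $S$ has a cycle inside $D$. All elements of $D$ are loops
of $W$. By Lemma \ref{LEMLoop}, $S$ has a loop, that is, some tuple of $Y$
satisfies the next equation. \qed

\section{Hardness Claims}\label{SECHardness}

\subsection{Definitions}

In this section $\Gamma$ is not tame, and we prove Theorem \ref{THMHardness}.
Fix digraphs $S\useq W$ on $K^m$ and loops $b,c$ of $S$ such that $(b,c)\in W$
but no path in $S\cup S^{-1}$ joins $b$ to $c$. Let $Q$ and $\bar p$ witness
$S\useq W$, and put $N=k^m$.

The formulas below are formulas over $Q$, evaluated in $A$. They define binary
relations on $A^m$ and have extra free variables standing for $\bar p$. Such a
formula is read \emph{at} some $z\in A^k$: the extra variables take the values
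$\bar p(z)$, and $b,c$ stand for $b(z),c(z)\in A^m$. In particular, at each $z$
we regard $Q^\alpha$ as a digraph on $A^m$. Recall that $Q^\kappa$ is defined
by the formula $\forall\alpha\,Q^\alpha$.

Let $D$ be the set of loops of $Q^\kappa$, so $b,c\in D$ at every $z$. For
reflexive relations $R_1,\dots,R_t$ on $D$, let $R_1\sqcup\dots\sqcup R_t$ be
the equivalence relation on $D$ that they generate. It is defined by the
formula $N\cdot(R_1+R_1^{-1}+\dots+R_t+R_t^{-1})$, which does not depend on
$z$.

We call a binary relation on $A^m$ \emph{looped} if it contains $(b,b)$ and
$(c,c)$, and \emph{open} if it contains $\{b,c\}^2$.

\subsection{Two gates}

We first find two relations, controlled by the UP, such that he can separate
$b$ from $c$ in either of them but not in their join.

\begin{lem}\label{LEMGates}
There are formulas $G^\xi$ and $H^\xi$, with a tuple $\xi$ of $k^2$ further
free variables, that define equivalence relations on $D$ for all $z$ and $\xi$
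and have the following properties:
\begin{enumerate}
\item $G^\xi\sqcup H^\xi$ is open for all $z$ and $\xi$;
\item for some $z_0,\xi_0,\xi_1$ we have $(b,c)\notin G^{\xi_0}$ and
$H^{\xi_1}\subseteq G^{\xi_0}$ at $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E^\alpha$ be the equivalence relation on $D$ generated by
$Q^\alpha\cap D^2$. At every $z$ we have $E^\kappa\subseteq E^\alpha$, and
$E^\alpha$ is open if $\alpha$ is constant. At some $z$ the relation $E^\kappa$
is not open. Otherwise $(b,c)\in N\cdot(Q^\kappa+(Q^\kappa)^{-1})$ at every
$z$, and $(\dagger)$ gives a path from $b$ to $c$ in $S\cup S^{-1}$.

For a $k$-element set $I\subseteq[k^2]$, let $\xi_I\in A^k$ be the
corresponding subtuple of $\xi\in A^{k^2}$. By the pigeonhole principle every
$\xi$ has a constant subtuple $\xi_I$. So we can choose a minimal nonempty
family $\mathcal F$ of such sets for which
$\bigsqcup_{I\in\mathcal F}E^{\xi_I}$ is open for all $z$ and $\xi$. Since any
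single $\xi_I$ can be equal to $\kappa$, we have $|\mathcal F|\ge2$. Pick
$J\in\mathcal F$ and put
$$G^\xi=\bigsqcup_{I\in\mathcal F\setminus\{J\}}E^{\xi_I},\qquad
H^\xi=E^{\xi_J}.$$
Property 1 holds by construction. The minimality of $\mathcal F$ gives $z_0$
and $\xi_0$. Choosing $\xi_1$ with $(\xi_1)_J=\kappa$, we get
$H^{\xi_1}=E^\kappa\subseteq G^{\xi_0}$.
\end{proof}

\subsection{Encoding a quantified Boolean formula}

Let $\Phi$ be a closed quantified Boolean formula in which negations are
applied only to variables and each variable $t_i$ is quantified once. Let
$R_0^\xi$ and $R_1^\xi$ be formulas defining binary relations on $A^m$. Take a
new tuple of variables $\xi_i$ for each $t_i$, and translate the subformulas of
$\Phi$ as follows:
\begin{align*}
\net{t_i}&=R_1^{\xi_i},&
\net{\Phi_1\wedge\Phi_2}&=\net{\Phi_1}\cap\net{\Phi_2},&
\net{\forall t_i\,\Phi_1}&=\forall\xi_i\,\net{\Phi_1},\\
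\net{\neg t_i}&=R_0^{\xi_i},&
\net{\Phi_1\vee\Phi_2}&=\net{\Phi_1}+\net{\Phi_2},
\end{align*}
$$\net{\exists t_i\,\Phi_1}(u,v)=\exists w\,\forall\xi_i\,\exists w'\;
\bigl(R_0^{\xi_i}(u,w')\wedge R_1^{\xi_i}(v,w')\wedge
\net{\Phi_1}(w',w)\bigr).$$
We denote $\net\Phi$ by $\Phi[R_0^\xi,R_1^\xi]$. It contains $O(|\Phi|)$ copies
of $R_0$ and $R_1$. In the next lemma, $z$ and all free variables of $R_0$ and
$R_1$ other than $\xi$ and the two arguments have fixed values.

\begin{lem}\label{LEMCircuit}
Suppose $R_0^\xi$ and $R_1^\xi$ are looped for all $\xi$. Then:
\begin{enumerate}
\item $\net\Phi$ is looped;
\item if $\Phi$ is true and for every $\xi$ one of $R_0^\xi,R_1^\xi$ is open,
then $\net\Phi$ is open;
\item if $\Phi$ is false, $\rho$ is an equivalence relation, and each of
$R_0^\xi,R_1^\xi$ is contained in $\rho$ for some value of $\xi$, then
$\net\Phi\subseteq\rho$.
\end{enumerate}
\end{lem}

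\begin{proof}
1. Give all the existential variables introduced by the translation the value
$b$, or give them all the value $c$. This works for every subformula.

2. We prove by induction that $\net{\Phi'}$ is open whenever a subformula
$\Phi'$ is true for some values of its free variables $t_i$, and
$R_{t_i}^{\xi_i}$ is open for each of them. Literals and $\wedge$ are
immediate, and $\vee$ follows from item 1. For $\forall t_i$, given $\xi_i$,
choose $t_i$ so that $R_{t_i}^{\xi_i}$ is open.

For $\exists t_i\,\Phi_1$, assume by symmetry that $\Phi_1$ is true for
$t_i=1$. Given $u,v\in\{b,c\}$, put $w=v$. If $R_1^{\xi_i}$ is open, then
$\net{\Phi_1}$ is open by induction, and $w'=u$ works. Otherwise $R_0^{\xi_i}$
is open, and $w'=v$ works because $\net{\Phi_1}$ is looped.

3. We prove by induction that $\net{\Phi'}\subseteq\rho$ whenever $\Phi'$ is
false for some values of its free variables $t_i$, and
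$R_{1-t_i}^{\xi_i}\subseteq\rho$ for each of them. Literals, $\wedge$, and
$\vee$ are immediate. For $\forall t_i$, choose a falsifying value of $t_i$,
and then $\xi_i$ with $R_{1-t_i}^{\xi_i}\subseteq\rho$.

For $\exists t_i\,\Phi_1$, both values of $t_i$ falsify $\Phi_1$. Let $w$ be a
witness for a pair $(u,v)$. Choose $\xi_i$ with $R_0^{\xi_i}\subseteq\rho$. By
induction with $t_i=1$ we have $\net{\Phi_1}\subseteq\rho$, so
$(u,w)\in\rho$. In the same way, choosing $\xi_i$ with
$R_1^{\xi_i}\subseteq\rho$ gives $(v,w)\in\rho$. Hence $(u,v)\in\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{THMHardness}}

We cannot simply take $G$ and $H$ for $R_0$ and $R_1$, since their join may be
open while neither of them is. We get around this by substituting the encoding
into itself a constant number of times. For a formula $\theta$ that defines an
equivalence relation on $D$, possibly depending on further free variables, put
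$$F_1(\theta)=\theta,\qquad
F_{j+1}(\theta)=\Phi\bigl[\,F_j(\theta\sqcup G^\xi),\;
\theta\sqcup H^\xi\,\bigr],$$
where $\xi$ is a new tuple of variables. All these relations are looped, by
induction and Lemma \ref{LEMCircuit}(1). Let $\rho$ be the relation $G^{\xi_0}$
at $z_0$, as in Lemma \ref{LEMGates}. We prove two claims by induction on $j$,
for all $\theta$ and all values of its further variables.

\textbf{If $\Phi$ is true and $\theta$ has at most $j$ classes at $z$, then
$F_j(\theta)$ is open at $z$.} For $j=1$ this is clear. Let $\theta$ have at
most $j+1$ classes, and take any $\xi$. If $G^\xi\not\subseteq\theta$, then
$\theta\sqcup G^\xi$ has at most $j$ classes, so $F_j(\theta\sqcup G^\xi)$ is
open. If $G^\xi\subseteq\theta$, then $\theta\sqcup H^\xi$ contains
$G^\xi\sqcup H^\xi$ and is open. By Lemma \ref{LEMCircuit}(2),
$F_{j+1}(\theta)$ is open.

\textbf{If $\Phi$ is false and $\theta\subseteq\rho$ at $z_0$, then
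$F_j(\theta)\subseteq\rho$ at $z_0$.} For $j=1$ this is clear. For the step,
$\theta\sqcup G^{\xi_0}\subseteq\rho$ gives
$F_j(\theta\sqcup G^{\xi_0})\subseteq\rho$, and also
$\theta\sqcup H^{\xi_1}\subseteq\rho$. By Lemma \ref{LEMCircuit}(3),
$F_{j+1}(\theta)\subseteq\rho$.

Now let $\theta$ be the equality on $D$. It has at most $N$ classes at every
$z$, and it is contained in $\rho$ at $z_0$. Since $(b,c)\notin\rho$, the two
claims show that $\Phi$ is true if and only if $(b,c)\in F_N(\theta)$ at every
$z$. The number $N$ depends only on $\Gamma$, so $F_N(\theta)$ has
$O(|\Phi|^N)$ atoms and can be built in polynomial time.
Lemma \ref{LEMConstants}, applied with the constants $b$, $c$, and $\bar p$,
turns this condition into an instance of $\QCSP(\Gamma)$. Deciding whether
$\Phi$ is true is PSpace-complete \cite{SM}, so $\QCSP(\Gamma)$ is
PSpace-hard. \qed

\end{document}
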